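\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cp}{cap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Interpolation of Sobolev Spaces on Open Sets:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every open interval $I$ we characterise the open sets $\Omega\subset\R^n$ for which the Sobolev spaces $H^s(\Omega)$, $s\in I$, form an interpolation scale, and likewise for $\tH^s(\Omega)$. The criterion is stated in terms of polynomial capacities and assumes nothing about $\Omega$. For $I=\R$ it is equivalent to the two-sided corkscrew condition. For $H^s(\Omega)$, $s\ge0$, the measure density condition is necessary and sufficient. We also determine when the interpolation norm equals the Sobolev norm. In particular the full scale is exact only for $\Omega=\R^n$, as Chandler-Wilde, Hewett and Moiola suspected.
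\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be open and non-empty, and put $F:=\R^n\setminus\Omega$. For $s\in\R$ let $H^s(\Omega)$ be the space of restrictions to $\Omega$ of elements of $H^s(\R^n)$, with the quotient norm, and let $\tH^s(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $H^s(\R^n)$. Both families are interpolation scales when $\Omega$ is Lipschitz. Chandler-Wilde, Hewett and Moiola \cite{CHM} showed that this fails for a planar cusp and for a certain union of intervals, and that even on an interval the interpolation norm can differ from the Sobolev norm. Their examples leave two questions.
\begin{enumerate}
\item[(i)] Given a range of $s$, for precisely which $\Omega$ are these families interpolation scales?
\item[(ii)] For precisely which $\Omega$ are the two norms equal?
\end{enumerate}

Our main result, Theorem~\ref{thm:main}, answers (i) for every open interval of exponents. Roughly, on small balls, a polynomial with small capacity of one order must have small capacity of every other order in the interval. This is required of $\Omega$ for positive exponents and of $F$ for negative ones, and a compactness condition is needed at $s=0$.

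In \S\ref{sec:geom} we turn the criterion into geometry. By Theorem~\ref{thm:cork}, \emph{the spaces $H^s(\Omega)$, $s\in\R$, form an interpolation scale if and only if there is $c>0$ such that}
\begin{equation}\label{eq:cork}
\begin{gathered}
B(x,r)\cap\Omega\ \text{ and }\ B(x,r)\setminus\Omega\ \text{ each contain a ball of radius } cr,\\
\text{for all } x\in\partial\Omega \text{ and } 0<r\le1,
\end{gathered}
\end{equation}
\emph{and the same is true of $\tH^s(\Omega)$.} This is the two-sided corkscrew condition of \cite{JK}. Theorem~\ref{thm:half} treats half-lines. Question (ii) is answered in Theorem~\ref{thm:exact}: for interpolation between $H^{s_0}(\Omega)$ and $H^{s_1}(\Omega)$, $s_0<s_1$, the norms are equal if and only if $F$ supports no non-zero element of $H^{s_0}(\R^n)$. We do not obtain a geometric test at a general finite endpoint of the interval; Remark~\ref{rem:end} gives an analytic one.

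The closest earlier work gives sufficient conditions. Triebel \cite[Theorem 4.17]{Triebel} treats thick domains whose boundary is a $d$-set. Caetano, Chandler-Wilde and Hewett \cite{CCH} treat thick $\Omega$ with $\overline\Omega\ne\R^n$ whose boundary has Assouad dimension less than $n$. Both cover Besov and Triebel--Lizorkin spaces too. The hypothesis of \cite{CCH} is close to \eqref{eq:cork}, so the new part of Theorem~\ref{thm:cork} is necessity. The same applies to Theorem~\ref{thm:half}(i), where sufficiency is known from extension theorems such as those of \cite{JW,Rychkov}. Necessity of measure density in a different problem, the extension of intrinsically defined Sobolev functions, is proved in \cite{HKT}. We know of no earlier necessary and sufficient condition of the kind given in Theorem~\ref{thm:main}.

Several ideas in the proof come from elsewhere. We treat $s>0$, $s<0$ and $s$ near $0$ separately and join the ranges by Wolff's theorem, as in \cite{CCH}. Section~\ref{sec:sub} is a convenient form of ideas from the interpolation of subspaces and quotients \cite{IK,Janson}. Polynomial capacities are due to Maz'ya \cite{Mazya}. The quantities estimated in Proposition~\ref{prop:key} are quotient $J$-functionals of mollifications, which Audiard \cite[\S4]{Audiard} uses to describe interpolation spaces of abstract subspaces. Our estimate of them, for an arbitrary set, uses an induction on spaces of polynomials reminiscent of \cite{Fefferman}.

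Throughout, $B_r:=B(0,r)$ is an open ball, $|A|$ is the Lebesgue measure of $A$, and $1_A$ is its indicator function. The letters $C$ and $c$ denote positive constants that may change from line to line.

\section{Interpolation of subspaces}\label{sec:sub}

\subsection{Interpolation scales}

We write $(X_0,X_1)_\theta$ for the real interpolation space $(X_0,X_1)_{\theta,2}$ of a pair of Hilbert spaces. As in \cite{CHM}, the square of its norm is
$$
\frac{2\sin\pi\theta}{\pi}\int_0^\infty\lambda^{-2\theta}K(\lambda,u)^2\,\frac{\rd\lambda}{\lambda},\qquad
K(\lambda,u)^2:=\inf_{u=u_0+u_1}\big(\|u_0\|_{X_0}^2+\lambda^2\|u_1\|_{X_1}^2\big).
$$
A family $\{X_s:s\in I\}$, indexed by an interval, is an \emph{interpolation scale} if $(X_{s_0},X_{s_1})_\theta=X_{(1-\theta)s_0+\theta s_1}$, with equivalent norms, for all $s_0,s_1\in I$ and $0<\theta<1$. It is \emph{exact} if the norms are equal.

Real and complex interpolation agree for Hilbert spaces, and the reiteration and duality theorems hold with equal norms \cite[Remark 3.6, Theorem 3.7]{CHM}. We need two further results.
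\begin{itemize}
\item (Wolff \cite{Wolff}.) If $X_2=(X_1,X_3)_\theta$ and $X_3=(X_2,X_4)_\eta$, then $X_3=(X_1,X_4)_\mu$ and $X_2=(X_1,X_4)_{\theta\mu}$, where $\mu=\eta/(1-\theta+\theta\eta)$. With reiteration, this shows that a nested family which is an interpolation scale near each point of an open interval is one on the whole interval.
\item (\v{S}ne\u{\i}berg \cite{Sneiberg}.) If a linear map is bounded from $X_j$ to $Y_j$ for $j=0,1$, then the set of $\theta\in(0,1)$ for which it is an isomorphism $(X_0,X_1)_\theta\to(Y_0,Y_1)_\theta$ is open.
\end{itemize}

Put $H^s:=H^s(\R^n)$, $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$ and $\|u\|_s^2:=\int\langle\xi\rangle^{2s}|\hat u|^2\,\rd\xi$. These spaces form an exact interpolation scale. With $s=(1-\theta)s_0+\theta s_1$, restriction therefore gives, for every $\Omega$,
\begin{equation}\label{eq:easy}
H^s(\Omega)\subset(H^{s_0}(\Omega),H^{s_1}(\Omega))_\theta,\quad\text{with embedding norm at most }1.
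\end{equation}
Since $\tH^{-s}(\Omega)$ is the dual of $H^s(\Omega)$, the family $\{H^s(\Omega):s\in I\}$ is an (exact) interpolation scale if and only if $\{\tH^s(\Omega):s\in-I\}$ is. See \cite[Lemma 4.2, Corollary 4.9]{CHM} for these facts.

\subsection{The spaces $N^s(E)$}

For an open or closed set $E\subset\R^n$, let $N^s(E)$ be the closure in $H^s$ of $\{u\in H^s:\supp u\cap E=\emptyset\}$. Then $N^s(\Omega)$ is the kernel of restriction to $\Omega$, and cutting off and mollifying shows that $N^s(F)=\tH^s(\Omega)$. Hence the annihilator of $N^s(E)$ in $H^{-s}$ is $N^{-s}(E^c)$. The spaces $N^s(E)$ decrease as $s$ increases and are invariant under multiplication by $C_0^\infty(\R^n)$. The space $N^0(E)$ consists of the $L^2$ functions that vanish a.e.\ on $E$.

\begin{defn}
A number $s$ is \emph{regular} for $E$ if there are $\epsilon>0$ and a linear map $P$ on $H^{s-\epsilon}$ which restricts to a bounded projection of $H^\tau$ onto $N^\tau(E)$ whenever $|\tau-s|\le\epsilon$.
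\end{defn}

\begin{lem}\label{lem:reg}
Let $I$ be an open interval.
\begin{enumerate}
\item[(i)] $s$ is regular for $E$ if and only if $-s$ is regular for $E^c$.
\item[(ii)] $\{N^s(E):s\in I\}$ is an interpolation scale if and only if every $s\in I$ is regular for $E$. In that case $P$ can be chosen to be orthogonal on $H^s$.
\item[(iii)] $\{H^s(\Omega):s\in I\}$ is an interpolation scale if and only if every $s\in I$ is regular for $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), replace $P$ by $1-P^*$.

For (ii) write $N^s=N^s(E)$. A common projection gives $(N^{\tau_0},N^{\tau_1})_\theta=P\big((H^{\tau_0},H^{\tau_1})_\theta\big)$. So the family is an interpolation scale near each regular point, and Wolff's theorem gives one implication.

Conversely, suppose the family is an interpolation scale. Its embeddings are then dense, and the antiduals $(N^\tau)^*$ also form an interpolation scale. Fix $s\in I$. The map $Lu:=(u,\cdot)_{H^s}$ is bounded from $H^{s+\tau}$ to $(N^{s-\tau})^*$. Its restriction to $N^{s+\tau}$ is an isomorphism for $\tau=0$ by the Riesz theorem, and so for $|\tau|\le\epsilon$ by \v{S}ne\u{\i}berg's theorem. The inverses are consistent because the spaces are nested. Thus $P:=(L|_{N^{s+\tau}})^{-1}L$ is a common projection, and it is orthogonal for $\tau=0$.

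Part (iii) follows by duality, (ii) for $F$, and (i).
\end{proof}

\section{A capacitary criterion}\label{sec:crit}

\subsection{Polynomial capacities and the main theorem}

A \emph{rescaling} of $E$ is a set $r^{-1}(E-x)$ with $x\in\R^n$ and $0<r\le1$. A rescaling of a rescaling is again a rescaling. For a polynomial $p$ and a bounded Borel set $A$ define
$$
\cp_s(p,A):=\inf\{\|w\|_s:\ w\in H^s,\ w=p\text{ on an open set containing }A\}.
$$
This is non-decreasing in $s$ and in $A$, and $\cp_0(p,A)=\|p\|_{L^2(A)}$.

\begin{defn}
Let $t<s$ and $s>0$. The set $E$ is \emph{$(t,s)$-stable} if, for every polynomial $p$ of degree at most $s$ and every sequence $(E_j)$ of rescalings of $E$,
$$
\cp_t(p,E_j\cap B_2)\to0\quad\Longrightarrow\quad\cp_s(p,E_j\cap B_1)\to0.
$$
\end{defn}

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^n$ be any non-empty open set and $I\subset\R$ any open interval. Then $\{H^s(\Omega):s\in I\}$, equivalently $\{\tH^s(\Omega):s\in-I\}$, is an interpolation scale if and only if the following three conditions hold:
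\begin{enumerate}
\item[(a)] $\Omega$ is $(t,s)$-stable whenever $0\le t<s$ and $t,s\in I$;
\item[(b)] $F$ is $(t,s)$-stable whenever $0\le t<s$ and $t,s\in-I$;
\item[(c)] if $0\in I$, the indicator functions of the rescalings of $\Omega$ form a relatively compact subset of $L^1_{\rm loc}(\R^n)$.
\end{enumerate}
\end{thm}

For $I\subset(-1,1)$ only $p=1$ has to be tested, so only ordinary capacities occur. The proof occupies the rest of this section.

We first localise the notion of stability. For an integer $k\ge0$ and an open or closed set $G$ put
$$
\|u\|_{s,k}^2:=\int(1+4^{-k}|\xi|^2)^s|\hat u|^2\,\rd\xi,\qquad
\delta_{s,k}(u;G):=\min_{v\in N^s(G)}\|u-v\|_{s,k}.
$$
We write $\delta_s:=\delta_{s,0}$ and omit $G$ when it is clear. Both quantities are non-decreasing in $s$, and $\delta_s(\chi u)\le C_\chi\delta_s(u)$ for $\chi\in C_0^\infty(\R^n)$. Also
\begin{equation}\label{eq:scale}
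\delta_{s,k+m}(u;G)=2^{-kn/2}\,\delta_{s,m}\big(u(2^{-k}\cdot);2^kG\big).
\end{equation}
For $s\ge0$ we have, uniformly in $k$,
\begin{equation}\label{eq:norms}
2^{-ks}\|u\|_s\le\|u\|_{s,k}\le\|u\|_s,\qquad \|u\|_{s,k}\simeq\|u\|_0+2^{-ks}\|u\|_s.
\end{equation}

Given a sequence $(E_j)$ of rescalings of $E$ and an open set $U$, we call $u\in H^s_{\rm loc}$ \emph{$s$-negligible in $U$} if $\delta_s(\chi u;E_j)\to0$ for every $\chi\in C_0^\infty(U)$.

\begin{lem}\label{lem:negl}
Let $p$ be a polynomial.
\begin{enumerate}
\item[(i)] If $U$ is bounded and $\cp_s(p,E_j\cap U)\to0$, then $p$ is $s$-negligible in $U$. If $p$ is $s$-negligible in $U$, then $\cp_s(p,E_j\cap K)\to0$ for every compact $K\subset U$.
\item[(ii)] If $E$ is $(t,s)$-stable, $\deg p\le s$, and $p$ is $t$-negligible in $U$, then $p$ is $s$-negligible in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
If $w=p$ near $E_j\cap U$ and $\chi\in C_0^\infty(U)$, then $\chi(p-w)\in N^s(E_j)$. If $\chi=1$ near $K$ and $\supp v\cap E_j=\emptyset$, then $\chi p-v=p$ near $E_j\cap K$. This proves (i).

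For (ii), let $\overline{B(y,2\rho)}\subset U$ with $\rho\le1$. Stability for the rescalings $\rho^{-1}(E_j-y)$, together with (i), shows that $p$ is $s$-negligible in $B(y,\rho)$. A partition of unity completes the proof.
\end{proof}

\subsection{A multiscale estimate}\label{sec:multi}

In this subsection $E$ is $(t,\beta)$-stable, where $t$ may be negative. We fix $l\in\N$ such that
$$
J:=\{\sigma:\ \max(t,0)<\sigma<\beta,\ \ l-1\le\sigma<l\}
$$
is non-empty. Note that $J$ has no largest element.

Choose $\Phi\in C_0^\infty(\R^n)$ with integral $1$ and vanishing moments of orders $1,\dots,l-1$, and put $u_k:=2^{kn}\Phi(2^k\cdot)*u$. Thus $\hat u_k=b(2^{-k}\xi)\hat u$, where $b$ is a Schwartz function and $b(\xi)=1+O(|\xi|^l)$. Suppose that
\begin{equation}\label{eq:range}
\sigma\in J,\qquad s\ge0,\qquad t<s<\sigma.
\end{equation}
For $u\in H^s$ and a rescaling $G$ of $E$ define
$$
X_k:=2^{ks}\delta_{\sigma,k}(u_k;G),\qquad
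e_k^2:=4^{ks}\int\min\big\{|2^{-k}\xi|^{2l},|2^{-k}\xi|^{2t}\big\}|\hat u|^2\,\rd\xi.
$$
Since $t<s<l$, summing geometric series gives $\sum_{k\ge0}e_k^2\le C\|u\|_s^2$.

\begin{prop}\label{prop:key}
Assume \eqref{eq:range}. For every sufficiently large $m\in\N$ there is $C$ such that
$$
X_{k+m}\le\tfrac12X_k+Ce_k,\qquad k\ge0,
$$
for every rescaling $G$ of $E$ and every $u\in N^t(G)\cap H^s$.
\end{prop}

\begin{proof}
Choose $\phi\in C_0^\infty(\R^n)$ whose translates $\phi_\nu:=\phi(\cdot-\nu)$, $\nu\in\Z^n$, sum to $1$. Choose $\psi\in C_0^\infty(\R^n)$ equal to $1$ on an open ball $W\supset\supp\phi$, and define $\psi_\nu$ likewise. Let $\cP$ be the space of polynomials of degree less than $l$, with the Hilbert norm $|p|:=\|\psi p\|_0$. For $0\le d\le\dim\cP$ and $\sigma\in J$ put
$$
\gamma_d(G):=\min_{V\subset\cP,\ \dim V=d}\ \ \max_{p\in V,\ |p|\le1}\ \delta_\sigma(\psi p;G).
$$
Then $\gamma_0=0$, and $\gamma_d$ is bounded independently of $G$. Consider the following two statements.
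\begin{itemize}
\item[$(A_d)$] Let $(E_j)$ be any sequence of rescalings of $E$, and $U$ an open set in which all elements of some $d$-dimensional subspace of $\cP$ are $t$-negligible. If $s\in J$ and $u\in H^s$ is $t$-negligible in $U$, then $u$ is $s$-negligible in $U$.
\item[$(R_d)$] For each $\sigma\in J$ there is $C_0$, and for each $m\in\N$ there is $C_m'$, such that for all rescalings $G$ of $E$ and all $p\in\cP$,
$$
\delta_{\sigma,m}(\phi p)\le C_02^{-m\sigma}\delta_\sigma(\psi p)+C_m'\big(\delta_t(\psi p)+\gamma_d(G)|p|\big).
$$
\end{itemize}
It is essential that $C_0$ does not depend on $m$. The statement $(A_{\dim\cP+1})$ is vacuous. We show that $(A_{d+1})\Rightarrow(R_d)\Rightarrow(A_d)$, so that $(R_0)$ holds.

\smallskip
\emph{Step 1: $(A_{d+1})$ implies $(R_d)$.} Fix $\sigma$ and $m$, and let $C_0$ be the constant specified at the end of this step. If no $C_m'$ exists, there are rescalings $E_j$ and $p_j\in\cP$ with $|p_j|=1$ such that, with distances taken for $E_j$,
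\begin{equation}\label{eq:contra}
\delta_{\sigma,m}(\phi p_j)>C_02^{-m\sigma}a_j+j\big(\delta_t(\psi p_j)+\gamma_d(E_j)\big),\qquad a_j:=\delta_\sigma(\psi p_j).
\end{equation}
Since $\phi=\phi\psi$, the left side is at most $Ca_j$. Hence $0<a_j\le C$ and $\delta_t(\psi p_j)+\gamma_d(E_j)=o(a_j)$.

Let $V_j$ attain $\gamma_d(E_j)$, and let $q_j$ be the component of $p_j$ orthogonal to $V_j$. Then $\delta_\sigma(\psi(p_j-q_j))=o(a_j)$. Consequently $C|q_j|\ge\delta_\sigma(\psi q_j)\ge a_j/2$ for large $j$, and $\delta_t(\psi q_j)=o(|q_j|)$. Along a subsequence, an orthonormal basis of $V_j$ together with $q_j/|q_j|$ converges to $d+1$ orthonormal polynomials. Each of these satisfies $\delta_t(\psi p;E_j)\to0$, and so is $t$-negligible in $W$. Thus $(A_{d+1})$ applies with $U=W$.

Choose $z_j$ with $\|z_j\|_\sigma=1$ and $\psi p_j-a_jz_j\in N^\sigma(E_j)$. Then $\delta_t(z_j)=\delta_t(\psi p_j)/a_j\to0$. Along a further subsequence $z_j\rightharpoonup z$ in $H^\sigma$. By Rellich's theorem $\chi z_j\to\chi z$ in $H^t$ and in $L^2$ for every $\chi\in C_0^\infty(\R^n)$. So $z$ is $t$-negligible in $W$, and $(A_{d+1})$ gives $\delta_\sigma(\phi z;E_j)\to0$. By \eqref{eq:norms},
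$$
\frac{\delta_{\sigma,m}(\phi p_j)}{a_j}=\delta_{\sigma,m}(\phi z_j)\le\|\phi(z_j-z)\|_{\sigma,m}+\delta_\sigma(\phi z)\le C_*2^{-m\sigma}+o(1),
$$
where $C_*$ depends only on $\phi$ and $\sigma$. This contradicts \eqref{eq:contra} if $C_0:=2C_*$.

\smallskip
\emph{Step 2: a consequence of $(R_d)$.} The map $f\mapsto(\psi_\nu f)$ is bounded from $H^\tau$ to $\ell^2(H^\tau)$, and $(w_\nu)\mapsto\sum\psi_\nu w_\nu$ is bounded from $\ell^2(H^\tau)$ to $H^\tau$. This follows from Leibniz's rule for integers $\tau\ge0$, and then for all real $\tau$ by duality and interpolation. By \eqref{eq:norms} the same holds for the norms $\|\cdot\|_{\sigma,m}$, uniformly in $m$. Both maps respect $N^\tau(G)$, and $f=\sum\psi_\nu\phi_\nu f$. Hence, with $C$ independent of $m$ and $G$,
\begin{equation}\label{eq:loc}
\sum_\nu\delta_\tau(\psi_\nu f)^2\le C\delta_\tau(f)^2,\qquad
\delta_{\sigma,m}(f)^2\le C\sum_\nu\delta_{\sigma,m}(\phi_\nu f)^2.
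\end{equation}

Let $f\in H^l$. Poincar\'e's inequality gives $p_\nu\in\cP$ with $\sum_\nu\|\psi_\nu(f-p_\nu)\|_l^2\le C\|\nabla^lf\|_0^2$. Apply $(R_d)$ to $G-\nu$ and $p_\nu(\cdot+\nu)$, and translate back. Replacing $p_\nu$ by $f$ changes each term by at most a constant times $\|\psi_\nu(f-p_\nu)\|_l$. Now take the $\ell^2$ norm over those $\nu$ with $\phi_\nu f\ne0$, and use \eqref{eq:loc}. This gives the case $k=0$ of
\begin{equation}\label{eq:step}
\delta_{\sigma,k+m}(f)\le C_12^{-m\sigma}\delta_{\sigma,k}(f)+C\big(\delta_{t,k}(f)+2^{-kl}\|\nabla^lf\|_0+\Gamma_k(f)\|f\|_0\big),
\end{equation}
where
$$
\Gamma_k(f):=\sup\{\gamma_d(2^kG-\nu):\ \phi(2^k\cdot-\nu)f\ne0\}.
$$
The general case follows from \eqref{eq:scale}. Here $C_1$ is independent of $m$, and both constants are independent of $k$, $G$ and $f$.

Assume \eqref{eq:range} and fix any $m$ with $C_12^{-m(\sigma-s)}\le1/2$. For $u\in H^s$, comparison of Fourier multipliers gives
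$$
\|u-u_k\|_{t,k}+2^{-kl}\|\nabla^lu_k\|_0+\|u_{k+m}-u_k\|_{\sigma,k+m}\le C2^{-ks}e_k.
$$
Taking $f=u_k$ in \eqref{eq:step} therefore yields
\begin{equation}\label{eq:rec}
X_{k+m}\le\tfrac12X_k+Ce_k+C2^{ks}\big(\delta_{t,k}(u)+\Gamma_k(u_k)\|u\|_0\big).
\end{equation}

\smallskip
\emph{Step 3: $(R_d)$ implies $(A_d)$.} Take $E_j$, $U$, $s$ and $u$ as in $(A_d)$, and choose $\sigma\in J$ with $\sigma>s$. Replacing $u$ by $\chi u$, we may suppose that $u$ has compact support in $U$ and that $\delta_t(u;E_j)\to0$. We must show that $\delta_s(u;E_j)\to0$.

By Lemma~\ref{lem:negl}(ii), the given $d$-dimensional space of polynomials is $\sigma$-negligible in $U$. For each sufficiently large $k$, the finitely many $\nu$ occurring in $\Gamma_k(u_k)$ satisfy $\supp\psi(2^k\cdot-\nu)\subset U$. So, with $G=E_j$ and such a $k$ fixed, both $\Gamma_k(u_k)$ and $\delta_{t,k}(u)$ tend to $0$ as $j\to\infty$.

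The numbers $\overline X_k:=\limsup_{j}X_k$ are finite, and by \eqref{eq:rec} they satisfy $\overline X_{k+m}\le\frac12\overline X_k+Ce_k$ for large $k$. Since $e_k\to0$, also $\overline X_k\to0$. By \eqref{eq:norms},
$$
\limsup_{j\to\infty}\delta_s(u;E_j)\le\|u-u_k\|_s+\overline X_k,
$$
and the right side tends to $0$ as $k\to\infty$. This proves $(A_d)$.

\smallskip
Thus $(R_0)$ holds. For $d=0$ and $u\in N^t(G)$ the last term of \eqref{eq:rec} vanishes, which proves the proposition.
\end{proof}

\begin{cor}\label{cor:pos}
Let $E$ be $(t,\beta)$-stable, $\max(t,0)<s<\sigma<\beta$ and $0\le\tau<s$. Then
$$
N^t(E)\cap H^s=N^s(E)=(N^\tau(E),N^\sigma(E))_\theta,\qquad\theta=\frac{s-\tau}{\sigma-\tau}.
$$
\end{cor}

\begin{proof}
Take $l=\lfloor\sigma\rfloor+1$ and $u\in N^t(E)\cap H^s$. We have $X_k\le C\|u\|_0$ for $k<m$, so Proposition~\ref{prop:key} gives $\sum X_k^2\le C\|u\|_s^2$. Choose $v_k\in N^\sigma(E)$ with $\|u_k-v_k\|_{\sigma,k}=2^{-ks}X_k$. By \eqref{eq:norms},
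$$
2^{k(s-\tau)}\|u_k-v_k\|_\tau\le X_k,\qquad 2^{k(s-\sigma)}\|u_k-v_k\|_\sigma\le X_k.
$$
It follows that
$$
\sum_{k\ge0}\big(4^{k(s-\tau)}\|u-v_k\|_\tau^2+4^{k(s-\sigma)}\|v_k\|_\sigma^2\big)\le C\|u\|_s^2,
$$
because the same bound with $u_k$ in place of $v_k$ holds by Plancherel's theorem, as $0<s-\tau<l$ and $s<\sigma$.

Thus $v_k\to u$ in $H^\tau$, so that $u\in N^\tau(E)$. Moreover the $K$-functional of the pair $(N^\tau(E),N^\sigma(E))$ satisfies $\sum_k\lambda_k^{-2\theta}K(\lambda_k,u)^2\le C\|u\|_s^2$, where $\lambda_k=2^{-k(\sigma-\tau)}$. So $u$ lies in the interpolation space. That space embeds in $H^s$ and has $N^\sigma(E)$ as a dense subspace. It is therefore contained in $N^s(E)$, which is contained in $N^t(E)\cap H^s$.
\end{proof}

\subsection{Proof of sufficiency}

Assume (a)--(c). By Corollary~\ref{cor:pos} and Lemma~\ref{lem:reg}(ii), every positive $s\in I$ is regular for $\Omega$ and every positive $s\in-I$ is regular for $F$. By Lemma~\ref{lem:reg}(i),(iii), it remains to show that $0$ is regular for $F$ when $0\in I$. Fix $\beta\in(0,1)$ with $\pm\beta\in I$. Both $\Omega$ and $F$ are $(0,\beta)$-stable.

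\smallskip
\emph{Step 1: both sets are $(-\beta,\beta)$-stable.} Let $E$ be either set, and suppose that $\cp_{-\beta}(1,E_j\cap B_2)\to0$. It suffices to show that $|E_j\cap B_2|\to0$. If this fails, then by (c) a subsequence of $1_{E_j}$ converges in $L^1(B_2)$ to $1_A$, where $A\subset B_2$ and $|A|>0$. Take a density point $y\in A$ and radii $\rho_i\to0$. If $j_i$ grows fast enough, the rescalings $G_i:=\rho_i^{-1}(E_{j_i}-y)$ satisfy
$$
|G_i^c\cap B_2|\to0,\qquad\cp_{-\beta}(1,G_i\cap B_2)\to0.
$$
Stability of $E^c$ gives $\cp_\beta(1,G_i^c\cap B_1)\to0$. By Lemma~\ref{lem:negl}(i), every $\chi\in C_0^\infty(B_1)$ is then a limit in $H^{-\beta}$ of elements of $N^{-\beta}(G_i)$, and a limit in $H^\beta$ of elements of $N^\beta(G_i^c)$. These spaces annihilate each other, so $\|\chi\|_0=0$ for every such $\chi$. This is a contradiction.

\smallskip
\emph{Step 2: $1_\Omega$ is a multiplier.} Let $G$ be a rescaling of $\Omega$. Let $\|\zeta\|_0=1$, with $\hat\zeta$ supported in $\{|\xi|\le1\}$, and put
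$$
u:=1_G\zeta\in N^0(G^c),\qquad u':=1_{G^c}\zeta\in N^0(G).
$$
We apply Proposition~\ref{prop:key} to $u$ and $u'$, with $t=-\beta$, $s=0$, $\sigma=\beta/2$, $l=1$ and a common $m$. Primes mark the quantities belonging to $u'$, and all constants are independent of $G$ and $\zeta$.

We have $\|1_{G^c}u_k\|_0\le X_k$ and $\|1_Gu_k'\|_0\le X_k'$. The identity
$$
u-u_k=1_Gu_k'-1_{G^c}u_k+1_G(\zeta-\zeta_k)
$$
therefore gives $\|u-u_k\|_0\le X_k+X_k'+C2^{-k}$. Since $|1-b|\ge1/2$ outside a ball,
$$
\sum_{i\ge k}e_i^2\le C\int\min\{|2^{-k}\xi|^2,1\}|\hat u|^2\,\rd\xi\le C\big(e_k^2+\|u-u_k\|_0^2\big).
$$
Proposition~\ref{prop:key} gives $\sum_{i\ge0}X_{k+im}^2\le C\big(X_k^2+\sum_{i\ge k}e_i^2\big)$. The same three bounds hold for $u'$. Hence
$$
Y_k:=X_k^2+X_k'^2+e_k^2+e_k'^2+4^{-k},\qquad Z_k:=\sum_{i\ge0}Y_{k+im}
$$
satisfy $Z_k\le CY_k=C(Z_k-Z_{k+m})$. Thus $Z_{k+m}\le(1-1/C)Z_k$. As $Y_k\le C$ for $k<m$, there is $\epsilon\in(0,\beta)$ with $e_k\le C2^{-\epsilon k}$ for all $k$.

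Let $\Delta_0$ be the Fourier projection onto $\{|\xi|\le1\}$, and $\Delta_k$, $k\ge1$, the one onto $\{2^{k-1}<|\xi|\le2^k\}$. We have shown that $\|\Delta_k(1_G\zeta)\|_0\le C2^{-\epsilon k}$. Taking $G=2^i\Omega$ and dilating, we obtain
$$
\|\Delta_k1_\Omega\Delta_i\|_{L^2\to L^2}\le C2^{-\epsilon|k-i|}
$$
for $k\ge i$, and then for $k<i$ by taking adjoints. By Young's inequality, multiplication by $1_\Omega$ defines a bounded projection $P$ on $H^s$ for $|s|<\epsilon$.

\smallskip
\emph{Step 3: the range of $P$.} For $0\le s<\epsilon$, the range of $P$ on $H^s$ is $N^0(F)\cap H^s$ and its kernel is $N^0(\Omega)\cap H^s$. By Corollary~\ref{cor:pos} these are $N^s(F)$ and $N^s(\Omega)$. The operator $P$ on $H^{-s}$ is the adjoint of $P$ on $H^s$. Its range is therefore the annihilator of $N^s(\Omega)$, which is $N^{-s}(F)$. So $0$ is regular for $F$. \qed

\subsection{Proof of necessity}\label{sec:nec}

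Suppose that $\{H^s(\Omega):s\in I\}$ is an interpolation scale. By Lemma~\ref{lem:reg}, every point of $I$ is regular for $\Omega$ and every point of $-I$ is regular for $F$.

Put $[w]_\tau^2:=\int|\xi|^{2\tau}|\hat w|^2\,\rd\xi$. A change of variables $x=x_0+ry$ turns $\|\cdot\|_\tau^2$ into a multiple of $\int(r^2+|\xi|^2)^\tau|\hat w|^2\,\rd\xi$. For $\tau\ge0$ and $r\le1$ this integral lies between $[w]_\tau^2$ and $\|w\|_\tau^2$. So if $Q$ is bounded on $H^\tau$, $\tau\ge0$, its conjugates $Q'$ under these changes of variables satisfy
\begin{equation}\label{eq:conj}
[Q'w]_\tau\le C\|w\|_\tau,\quad\text{uniformly in $x_0$ and $r\le1$}.
\end{equation}

If $0\in I$, then by Lemma~\ref{lem:reg}(ii) the orthogonal projection $1_\Omega$ of $L^2$ is bounded on some $H^\epsilon$, $\epsilon>0$. By \eqref{eq:conj}, for each $\chi\in C_0^\infty(\R^n)$ the functions $1_G\chi$ are bounded in $H^\epsilon$ as $G$ runs over the rescalings of $\Omega$. Rellich's theorem gives (c).

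For (a) and (b), suppose that $0\le t<s$, that every point of $[t,s]$ is regular for $E$, and that a polynomial $p$ is $t$-negligible in $B_2$ for a sequence $(E_j)$. Let $\tau_*$ be the supremum of those $\tau$ for which $p$ is $\tau$-negligible in $B_2$. By Lemma~\ref{lem:negl}(i) it suffices to show that $\tau_*>s$.

Suppose instead that $\tau_*\in[t,s]$, and take $P$ and $\epsilon$ from the regularity of $\tau_*$. Choose $a\ge0$ in $[\tau_*-\epsilon,\tau_*]$ such that $p$ is $a$-negligible in $B_2$ and $a-n/2$ is not a non-negative integer. (If $\tau_*=0$, take $a=0$.) Put $\tau:=\tau_*+\epsilon/2$.

Let $f:=\chi p$ with $\chi\in C_0^\infty(B_2)$. If $E_j$ misses $\supp\chi$, then $\delta_\tau(f;E_j)=0$. So we may assume that there are points $y_j\in E_j\cap\supp\chi$. Let $P_j$ be the conjugate of $P$ corresponding to $E_j$, and put $w_j:=(1-P_j)f$. Since $1-P_j$ vanishes on $N^a(E_j)$, \eqref{eq:conj} gives
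$$
[w_j]_a\le C\delta_a(f;E_j)\to0,\qquad[w_j]_{\tau_*+\epsilon}\le C.
$$
Write $w_j=g_j+h_j$ with $g_j:=\Delta_0w_j$. By H\"older's inequality $\|h_j\|_\tau\to0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:low}
\|\partial^\alpha g_j\|_{L^\infty}\le C_\alpha[w_j]_a\qquad\text{for }|\alpha|>a-n/2.
\end{equation}
For $|\alpha|<a-n/2$, the functional $v\mapsto\partial^\alpha v(y_j)$ is bounded on $H^a$ and vanishes on $N^a(E_j)$. Hence
$$
|\partial^\alpha w_j(y_j)|=|\partial^\alpha f(y_j)|\le C\delta_a(f;E_j)\to0,
$$
and so $\partial^\alpha g_j(y_j)\to0$. By Taylor's theorem and \eqref{eq:low}, $g_j$ and all its derivatives tend to $0$ locally uniformly.

Take $\chi'\in C_0^\infty(\R^n)$ equal to $1$ on $\supp\chi$. Then $f-\chi'w_j=\chi'P_jf\in N^\tau(E_j)$, so $\delta_\tau(f;E_j)\le\|\chi'w_j\|_\tau\to0$. Thus $p$ is $\tau$-negligible in $B_2$, which contradicts $\tau>\tau_*$. This completes the proof of Theorem~\ref{thm:main}. \qed

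\begin{rem}\label{rem:end}
Suppose that $\{H^s(\Omega):a<s<b\}$ is an interpolation scale, with $a,b$ finite. It remains one on $[a,b]$ if and only if, for all $0<\theta<1$,
$$
\|f\|_{H^{(1-\theta)a+\theta b}(\Omega)}\le C_\theta\|f\|_{H^a(\Omega)}^{1-\theta}\|f\|_{H^b(\Omega)}^\theta,\qquad f\in H^b(\Omega).
$$
Necessity is standard. Conversely, this inequality and \eqref{eq:easy} are the hypotheses of the general reiteration theorem \cite[Theorem 3.5.3]{BL}.
\end{rem}

\section{Geometric conditions and exactness}\label{sec:geom}

\subsection{The whole line}

A set $E$ satisfies the \emph{measure density condition} if $|E\cap B(x,r)|\ge cr^n$ for all $x\in E$ and $0<r\le1$. The bound then holds for $x\in\overline E$, and for all rescalings with the same $c$. We call $\partial\Omega$ \emph{porous} if every ball of radius $r\le1$ contains a ball of radius $cr$ that misses $\partial\Omega$.

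\begin{lem}\label{lem:dens}
\begin{enumerate}
\item[(i)] If $E$ satisfies the measure density condition, it is $(t,s)$-stable for all $0\le t<s$.
\item[(ii)] If $E$ is $(0,s)$-stable for some $s>n/2$, it satisfies the measure density condition.
\item[(iii)] If $\partial\Omega$ is porous, the compactness in Theorem~\ref{thm:main}(c) holds.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $p\ne0$ and $\cp_t(p,E_j\cap B_2)\to0$. Then $\|p\|_{L^2(E_j\cap B_2)}\to0$. Since $p\ne0$ a.e., it follows that $|E_j\cap B_2|\to0$. By measure density, $E_j\cap B_1$ is empty for large $j$.

(ii) Otherwise there are rescalings with $0\in E_j$ and $|E_j\cap B_2|\to0$. But $\cp_s(1,\{0\})>0$ by the Sobolev embedding theorem, which contradicts stability.

(iii) There is $M\in\N$ with the following property. For any rescaling $G$, if a cube of side at most $1$ is divided into $M^n$ equal cubes, one of them misses $\partial G$. So the part of $\partial G$ in a unit cube is covered by $(M^n-1)^k$ cubes of side $M^{-k}$. Hence $\|1_G(\cdot+h)-1_G\|_{L^1(B_R)}\to0$ as $h\to0$, uniformly in $G$. The Kolmogorov--Riesz theorem now applies.
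\end{proof}

\begin{thm}\label{thm:cork}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\{H^s(\Omega):s\in\R\}$ is an interpolation scale;
\item[(ii)] $\{\tH^s(\Omega):s\in\R\}$ is an interpolation scale;
\item[(iii)] $\{H^s(\Omega):s\in I\}$ is an interpolation scale for some open interval $I\supset[-n/2,n/2]$;
\item[(iv)] $\Omega$ satisfies the two-sided corkscrew condition \eqref{eq:cork}.
\end{enumerate}
\end{thm}

\begin{proof}
Statements (i) and (ii) are equivalent by duality, and they imply (iii). If (iv) holds, then $\partial\Omega$ is porous and both $\Omega$ and $F$ satisfy the measure density condition. So (i) follows from Lemma~\ref{lem:dens} and Theorem~\ref{thm:main}.

Assume (iii). By Theorem~\ref{thm:main} and Lemma~\ref{lem:dens}(ii), both $\Omega$ and $F$ satisfy the measure density condition. If (iv) fails, one of them has rescalings $E_j$ such that $0\in\overline{E_j}$ and $E_j\cap B_1$ contains no ball of radius $1/j$. By (c) we may assume that $1_{E_j}\to1_A$ in $L^1(B_1)$, where $A\subset B_1$. Measure density of $E_j$ gives $|A|>0$.

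If $B(y,2\rho)\subset B_1$, then $B(y,\rho)$ meets $E_j^c$ for large $j$. Measure density of $E_j^c$ then gives $|B(y,2\rho)\setminus A|\ge c\rho^n$. So $A$ has no density point, contrary to Lebesgue's theorem.
\end{proof}

\subsection{Half-lines}

We call $E$ \emph{$s$-fat} if $\cp_s(1,G\cap B_1)\ge c$ for all rescalings $G$ of $E$ that contain $0$. This is a capacity density condition as in \cite{Lewis}. For $s=0$ it is the measure density condition, and for $s>n/2$ it always holds. We call $E$ \emph{non-flat} if there is $c>0$ such that, for no such $G$, the set $G\cap B_1$ lies within distance $c$ of a hyperplane. This condition is familiar from the study of Markov's inequality \cite{JW}.

Let $\ell$ be a real affine function with $|\nabla\ell|=1$, $q$ a polynomial, $k\ge0$ an integer and $s\ge0$. Then
\begin{equation}\label{eq:slab}
\cp_s\big(q\ell^k,\{y\in B_2:|\ell(y)|<h\}\big)\le Ch^{k+1/2-s},\qquad0<h\le1.
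\end{equation}
To see this, test with $\chi q\ell^k\eta(\ell/h)$, where $\chi$ and $\eta$ are cut-off functions equal to $1$ on $B_2$ and $[-1,1]$. Leibniz's rule gives the bound for integer $s$, and interpolation gives the rest. In particular, a set that is $s$-fat for some $0\le s<1/2$ is non-flat.

\begin{lem}\label{lem:fat}
Let $a\ge0$. Then $E$ is $(t,s)$-stable for all $a<t<s$ if and only if $E$ is non-flat and $t$-fat for every $t>a$.
\end{lem}

\begin{proof}
Let $t>a$. If $E$ is not $t$-fat, there are rescalings $E_j\ni0$ with $\cp_t(p,E_j\cap B_2)\to0$ for $p=1$. If $E$ fails to be non-flat, then after passing to a subsequence there are rescalings $E_j\ni0$ with $E_j\cap B_2$ within distance $o(1)$ of a fixed hyperplane $\{\ell=0\}$. By \eqref{eq:slab} the same limit then holds for $p=\ell^k$, $k\ge t$. In either case $\cp_s(p,\{0\})>0$ for $s>\deg p+n/2$, so stability fails for large $s$.

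Conversely, let $E$ be non-flat and $t$-fat, let $p\ne0$, and suppose that $\cp_t(p,E_j\cap B_2)\to0$. We show that $E_j\cap B_1$ is empty for large $j$. Otherwise a subsequence of $\overline{E_j}$ converges, in the sense of Kuratowski, to a closed set $A$ that meets $B_2$. Writing $\chi=(\chi/p)p$, we see that $1$ is $t$-negligible in $B_2\cap\{p\ne0\}$. By fatness and Lemma~\ref{lem:negl}(i), $A$ misses this set. So $p=0$ on $A\cap B_2$.

Let $q$ be a non-zero real polynomial of least degree that vanishes on $A\cap B_2$. By minimality, $\nabla q(y)\ne0$ for some $y\in A\cap B_2$. Hence $A\cap B(y,2\rho)$ lies within $C\rho^2$ of a hyperplane for all small $\rho$. Take $y_j\in E_j$ with $y_j\to y$. For large $j$ the set $E_j\cap B(y_j,\rho)$ lies within $2C\rho^2$ of that hyperplane. For small $\rho$ this contradicts non-flatness.
\end{proof}

\begin{thm}\label{thm:half}
Let $a\ge0$.
\begin{enumerate}
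\item[(i)] $\{H^s(\Omega):s\ge0\}$ is an interpolation scale if and only if $\Omega$ satisfies the measure density condition.
\item[(ii)] $\{H^s(\Omega):s>a\}$ is an interpolation scale if and only if $\Omega$ is non-flat and $s$-fat for every $s>a$.
\item[(iii)] $\{\tH^s(\Omega):s\ge a\}$ is an interpolation scale if and only if $F$ is non-flat and $s$-fat for every $s>a$.
\end{enumerate}
For $a<1/2$, non-flatness can be omitted from (ii) and (iii).
\end{thm}

\begin{proof}
Part (ii), and part (iii) without the endpoint $a$, follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:fat}. Corollary~\ref{cor:pos} with $\tau=a$ supplies the endpoint. The last assertion was noted after \eqref{eq:slab}.

Suppose that the family in (i) is an interpolation scale, and put $s=1/4<n/2$. By (ii), $\Omega$ is $s$-fat. Let $x\in\Omega$, $r\le1$ and $G=r^{-1}(\Omega-x)$, and let $\chi\in C_0^\infty(B_2)$ equal $1$ on $B_1$. Apply the inequality $\|f\|_{H^s(\Omega)}\le C\|f\|_{L^2(\Omega)}^{1-s}\|f\|_{H^1(\Omega)}^s$ to $f=\chi((\cdot-x)/r)$ and rescale. This gives $w\in H^s$ with $w=\chi$ on $G$ and $[w]_s\le C|G\cap B_2|^{(1-s)/2}$. Splitting $w$ as in \eqref{eq:low} shows that $\|\chi w\|_s\le C[w]_s$. Therefore
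$$
c\le\cp_s(1,G\cap B_1)\le C|G\cap B_2|^{(1-s)/2},
$$
which is the measure density condition.

We include a short proof of the known converse, with $\phi_\nu$ and $W$ as in \S\ref{sec:multi}. Let $l\in\N$ and $g\in H^l$, and let $G$ be a rescaling of $\Omega$. Put $\tilde g:=\sum\phi_\nu g$, summed over those $\nu$ for which $\supp\phi_\nu$ meets $G$. Then $\tilde g=g$ on $G$. For these $\nu$ we have $|G\cap(W+\nu)|\ge c$, so the norms of $L^2(G\cap(W+\nu))$ and $H^l(W+\nu)$ are uniformly equivalent on polynomials of degree less than $l$. Poincar\'e's inequality gives $\|\tilde g\|_l\le C(\|g\|_{L^2(G)}+\|\nabla^lg\|_0)$.

Taking $G=2^k\Omega$, we see that for each $k\ge0$ every $f\in H^l(\Omega)$ has an extension $\tilde f$ with
$$
\|\tilde f\|_0+2^{-kl}\|\tilde f\|_l\le C\big(\|f\|_{L^2(\Omega)}+2^{-kl}\|f\|_{H^l(\Omega)}\big).
$$
Extending each term of a discrete $J$-method representation \cite[\S3.2]{BL} shows that $(L^2(\Omega),H^l(\Omega))_\theta\subset H^{\theta l}(\Omega)$. Now \eqref{eq:easy} and reiteration complete the proof.
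\end{proof}

\subsection{Exact interpolation}

A strict inequality related to part (ii) below, between the spectral and restricted fractional Laplacians on bounded smooth domains, is due to Musina and Nazarov \cite{MN}.

\begin{thm}\label{thm:exact}
Let $s_0<s_1$, $0<\theta<1$ and $s=(1-\theta)s_0+\theta s_1$. Let $\|\cdot\|_*$ be the norm of $(H^{s_0}(\Omega),H^{s_1}(\Omega))_\theta$.
\begin{enumerate}
\item[(i)] $\|f\|_*=\|f\|_{H^s(\Omega)}$ for all $f\in H^s(\Omega)$ if and only if $N^{s_0}(\Omega)=\{0\}$.
\item[(ii)] If $\overline\Omega\ne\R^n$, then $\|f\|_*<\|f\|_{H^s(\Omega)}$ for every non-zero $f\in H^s(\Omega)$.
\end{enumerate}
In particular, each of $\{H^s(\Omega):s\in\R\}$ and $\{\tH^s(\Omega):s\in\R\}$ is an exact interpolation scale only when $\Omega=\R^n$.
\end{thm}

\begin{proof}
Suppose that $\|f\|_*=\|f\|_{H^s(\Omega)}$, and let $w\in H^s$ be the extension of $f$ of least norm. Put $T(\xi):=\langle\xi\rangle^{2(s_1-s_0)}$. The $K$-functional of $w$ for $(H^{s_0},H^{s_1})$ is attained at $w=w_0+w_1$, where $\hat w_0=T\hat w/(\lambda^{-2}+T)$. Thus
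$$
K(\lambda,f)^2\le\|w_0|_\Omega\|_{H^{s_0}(\Omega)}^2+\lambda^2\|w_1\|_{s_1}^2\le\|w_0\|_{s_0}^2+\lambda^2\|w_1\|_{s_1}^2=K(\lambda,w)^2.
$$
The two ends are continuous in $\lambda$ and have the same weighted integral, so equality holds for every $\lambda>0$. Hence $w_0$ is orthogonal to $N^{s_0}(\Omega)$ in $H^{s_0}$.

Fix $h\in N^{s_0}(\Omega)$. Let $\mu$ be the image under $T$ of the finite complex measure $\langle\xi\rangle^{2s_0}\hat w\,\overline{\hat h}\,\rd\xi$, so that $\mu$ is a measure on $[1,\infty)$. The orthogonality says that $\int y(z+y)^{-1}\,\rd\mu(y)=0$ for all $z>0$. Expanding in powers of $z$ gives $\int y^{-k}\,\rd\mu(y)=0$ for all integers $k\ge0$. By Weierstrass's theorem, $\mu=0$. Therefore
\begin{equation}\label{eq:ball}
\int_{|\xi|<R}\langle\xi\rangle^{2s}\hat w\,\overline{\hat h}\,\rd\xi=0,\qquad R>0,\quad h\in N^{s_0}(\Omega).
\end{equation}

For (ii), let $h$ run through $C_0^\infty(\R^n\setminus\overline\Omega)$. By \eqref{eq:ball}, the real-analytic function with Fourier transform $1_{B_R}\langle\xi\rangle^{2s}\hat w$ vanishes on a non-empty open set, and so everywhere. Since $R$ is arbitrary, $w=0$.

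For (i), suppose that the norms are equal. Given $\chi\in C_0^\infty(\Omega)$, put $\hat w:=\langle\xi\rangle^{-2s}\hat\chi$. Then $w$ is orthogonal to $N^s(\Omega)$ in $H^s$, so it is the least extension of $w|_\Omega$. By \eqref{eq:ball}, the real-analytic function with Fourier transform $1_{B_R}\hat h$ vanishes on $\Omega$. Hence $h=0$. Conversely, if $N^{s_0}(\Omega)=\{0\}$, then restriction $H^\tau\to H^\tau(\Omega)$ is unitary for all $\tau\ge s_0$, and the norms are equal.

Finally, a point mass at a point of $F$ lies in $N^{s_0}(\Omega)$ when $s_0<-n/2$. With duality, this gives the last assertion.
\end{proof}

\subsection{Examples and counterexamples}

The first example shows that neither $-n/2$ nor $n/2$ can be left out of $I$ in Theorem~\ref{thm:cork}(iii).

\begin{example}
The set $\Omega=\R^n\setminus\{0\}$ violates \eqref{eq:cork}. But $N^s(\Omega)=\{0\}$ for $s\ge-n/2$, so $\{H^s(\Omega):s\ge-n/2\}$ is an interpolation scale.

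The union $\Omega$ of the balls with centres $(10i,0,\dots,0)$ and radii $1/i$, $i\in\N$, also violates \eqref{eq:cork}. Here $\{H^s(\Omega):s<n/2\}$ is an interpolation scale. Conditions (b) and (c) hold by Lemma~\ref{lem:dens}. For (a), let $0\le t<s<n/2$, $p\ne0$ and $\cp_t(p,E_j\cap B_2)\to0$, so that $|E_j\cap B_2|\to0$. We may assume that each $E_j$ meets $B_1$. Exactly one of its balls does so, and the radius $\rho_j$ of that ball tends to $0$. Hence $\cp_s(p,E_j\cap B_1)\le C\rho_j^{n/2-s}\to0$.
\end{example}

For the cusp, \cite[Lemma 4.8]{CHM} shows that interpolation fails on $[0,2]$. We can now say exactly where it fails.

\begin{example}
Let $\kappa>1$ and $\Omega=\{x\in\R^2:0<x_1<1,\ |x_2|<x_1^\kappa\}$. For an open interval $I$, the family $\{H^s(\Omega):s\in I\}$ is an interpolation scale if and only if $I$ contains none of the numbers $\frac12,\frac32,\frac52,\dots$.
\end{example}

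\begin{proof}
Conditions (b) and (c) hold by Lemma~\ref{lem:dens}, so only (a) is in question. Suppose that $0\le t<k+\frac12<s$ for an integer $k\ge0$, and take $E_j=j\Omega$ and $p=y_2^k$. By \eqref{eq:slab}, $\cp_t(p,E_j\cap B_2)\to0$. The trace theorem for $\partial_2^k$ on the segment $(0,1)\times\{0\}$ gives $\cp_s(p,E_j\cap B_1)\ge c$. So $\Omega$ is not $(t,s)$-stable.

Now suppose that $[t,s]\subset[0,\infty)$ contains none of the listed numbers. Let $p\ne0$ and $\cp_t(p,E_j\cap B_2)\to0$, where each $E_j=r_j^{-1}(\Omega-x^j)$ meets $B_1$. It suffices to find a subsequence along which $\cp_s(p,E_j\cap B_1)\to0$.

Since $|E_j\cap B_2|\to0$, we have $r_j\to0$ and $x^j\to0$. So the slopes of the two boundary arcs of $E_j$ over $|y_1|\le2$ tend to $0$, and hence so does the width between them. Along a subsequence, $E_j\cap B_2$ therefore lies within distance $o(1)$ of a line $\{y_2=y_*\}$. It also contains horizontal segments converging to a non-degenerate segment of that line. By the trace theorem, $\partial_2^ip=0$ on the line for all integers $0\le i<t-\frac12$. Thus $p$ is divisible by $(y_2-y_*)^k$, where $k$ is the least non-negative integer with $k+\frac12\ge t$. By assumption $k+\frac12>s$, and \eqref{eq:slab} gives the required limit.
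\end{proof}

\end{document}
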